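\documentclass[leqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\upshape(\arabic{enumi})}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Xd}{\mathbf{X}^{\vee}}
\newcommand{\bs}{\backslash}
\newcommand{\B}[1]{[#1\bs *]}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}^{\mu}}
\newcommand{\Hdg}{\mathtt{Hdg}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tor}{\mathrm{tor}}
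\newcommand{\iso}{\overset{\sim}{\to}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Cycle classes of Ekedahl-Oort strata via the Lang map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
We give a short proof of the theorems of Wedhorn and Ziegler on the tautological ring and the Ekedahl-Oort cycle classes of a Shimura variety of Hodge type in characteristic $p$. The Lang map identifies the rational Chow ring of the stack of $G$-zips with that of a flag variety. Classical Schubert calculus then gives the class of every stratum by a single formula, for all reductive groups, all cocharacters and all primes. Reducing the formula modulo $p$ shows that these classes form a basis.

\section*{Introduction}

\subsubsection*{Tautological rings}

Let $\Sh$ be the geometric special fiber of a Shimura variety of Hodge type at a prime $p>2$ of good reduction, and let $\Sh^{\tor}$ be a smooth proper toroidal compactification. The Shimura datum provides a reductive group $G$ over $\BF_p$, a cocharacter $\mu$, and a parabolic subgroup $P$ such that $G/P$ is the analogue in characteristic $p$ of the compact dual $\Xd$. Automorphic bundles are the pullbacks of vector bundles on $\Hdg:=\B{P}$, and their Chern classes generate the \emph{tautological rings} $\CT\subseteq A^\bullet(\Sh)$ and $\CT^{\tor}\subseteq A^\bullet(\Sh^{\tor})$. All Chow rings have rational coefficients. The morphism to $\Hdg$ passes through the stack of $G$-zips:
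\[
\Sh^{\tor}\xrightarrow{\ \zeta^{\tor}\ }\GZip\xrightarrow{\ \beta\ }\Hdg .
\]
This stack has finitely many strata $Z_w$, indexed by a subset ${}^IW$ of the Weyl group. Their preimages are the Ekedahl-Oort strata.

Wedhorn and Ziegler determine $\beta^*$, compute the classes $[\overline{Z}_w]$, and deduce the structure of $\CT^{\tor}$ (\cite[Theorems 3, 6 and 8]{WZ}). The computation of the classes is their central result. We prove all three statements in their original generality.

\subsubsection*{The Chow ring of the stack of $G$-zips}

In the first two theorems $p$ is any prime, $G$ is any reductive group over $\BF_p$, and $\mu$ is any cocharacter.

\begin{intro-theorem}[Theorem~\ref{Ring}]\label{Intro1}
The map $\beta^*$ is onto. Its kernel is the ideal generated by the Chern classes of positive degree of the representations of $G$. As graded $\BQ$-algebras,
\[
A^\bullet(\GZip)\cong A^\bullet(G/P)\cong H^{2\bullet}(\Xd,\BQ).
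\]
\end{intro-theorem}

In \cite{WZ} this is derived from Brokemper's presentation of $A^\bullet(\GZip)$ (\cite{Bro}; see \cite{Ya} and \cite{Co} for motives and $K$-theory). We keep Brokemper's first step, which replaces the zip group by a Levi subgroup $L$ of $P$. After that no computation is needed: the Lang map exhibits $G/L$ as a finite Galois cover of the resulting stack, and the Galois group acts trivially on $A^\bullet(G/L)=A^\bullet(G/P)$.

\subsubsection*{Cycle classes of Ekedahl-Oort strata}

Let $\theta$ be the twist of the Frobenius of $G$ that puts the zip datum in standard position (Subsection~\ref{Datum}). It permutes the roots. We write $I$ for the type of $P$, $\FS_u$ for the Schubert polynomials, and $\delta_u$ for the divided difference operators.

\begin{intro-theorem}[Theorem~\ref{Formula}, Corollary~\ref{Basis}]\label{Intro2}
\leavevmode
\begin{enumerate}
\item Let $w\in{}^IW$ and let $K$ be the largest subset of $I$ with $w\theta(K)=K$. Then
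\[
[\overline{Z}_w]=\beta^*\,\delta_{w_{0,I}w_{0,K}}\Bigl(\sum_{\substack{u\in W^K\\ \ell(uw)=\ell(u)+\ell(w)}}\FS_u\cdot\theta^*\FS_{w_0uww_{0,\theta(K)}}\Bigr).
\]
This expresses $[\overline{Z}_w]$ effectively as a polynomial in Chern classes of vector bundles on $\Hdg$.
\item In $A^\bullet(G/P)$ the class $[\overline{Z}_w]$ is integral and congruent modulo $p$ to the class of the Schubert variety of $w^{-1}$. In particular the $[\overline{Z}_w]$ form a basis of $A^\bullet(\GZip)$.
\end{enumerate}
\end{intro-theorem}

The general plan, to pull back a Schubert class to a space of flags and then push it down, is that of Ekedahl and van der Geer \cite{EvdG} and of \cite{WZ}. We carry it out on homogeneous varieties, with partial flags adapted to $w$. There are three steps.

\paragraph*{1. A K\"unneth decomposition.}
We read off the class of a $G$-orbit closure in a product of two flag varieties from the Bruhat decomposition (Lemma~\ref{Kunneth}). For full flags this is a formula of Kim \cite[\S3.3]{Ki}. It replaces the Chow ring of the Bruhat stack, Graham's class of the diagonal, and the Chevalley formula used in \cite[\S2]{WZ}.

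\paragraph*{2. A birational model.}
The automorphisms of the $G$-zip attached to $w$ preserve a flag of type $K$ (Lemma~\ref{Stabilizer}). It follows that a single Schubert condition on such flags gives a birational model of $\overline{Z}_w$. This model generalizes the canonical filtration of Ekedahl and Oort and is due to Koskivirta \cite{Ko}. We prove directly the little that we need about it. In \cite{WZ} full flags are used. They give a cover of $Z_w$, whose degree is found from \cite{Ko}, the structure theorem for stabilizers \cite[Theorem 8.1]{PWZ}, and a point count on a twisted flag variety. Here the degree is $1$.

\paragraph*{3. Pullback along the Lang map.}
Base change to $G/L$ combines the first two steps into the formula. The use of the Lang map and of reduction modulo $p$ is parallel to Kim's treatment of Deligne-Lusztig varieties in \cite[\S\S3.2, 3.3]{Ki}, which builds on work of Hansen. That the $[\overline{Z}_w]$ form a basis was first shown in \cite{Bro}, by means of higher Chow groups.

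\medskip

The only result about $G$-zips that we quote is the list of the strata with their dimensions, on which the statement of Theorem~\ref{Intro2} rests. The other ingredients are Lang's theorem and standard facts on parabolic subgroups, Chow groups and flag varieties.

\subsubsection*{Structure of the tautological ring}

\begin{intro-theorem}[Theorem~\ref{Taut}]\label{Intro3}
The rings $\CT$ and $\CT^{\tor}$ are spanned by the pullbacks of the classes $[\overline{Z}_w]$. The map $\zeta^{\tor,*}$ is injective, so that $\CT^{\tor}\cong H^{2\bullet}(\Xd,\BQ)$.
\end{intro-theorem}

Injectivity follows from Poincar\'e duality and the positivity of the Hodge line bundle, as in \cite{vdG} and \cite[\S7.4]{WZ}. Our only change is to omit the appeal to Hasse invariants in \cite{WZ}. We do not revisit the connectedness theorem of \cite{WZ} or its applications in characteristic $0$.

\subsubsection*{Structure of the paper}

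Section~\ref{CHOW} collects the intersection theory and contains the first step. Theorems~\ref{Intro1}, \ref{Intro2} and~\ref{Intro3} are proved in Sections~\ref{ZIP}, \ref{CLASS} and~\ref{TAUT}. Section~\ref{EXAMPLE} evaluates the formula for the Siegel threefold.

\subsection*{Notation}

All varieties and stacks are over an algebraic closure $k$ of $\BF_p$. The connected reductive group $G$ is defined over $\BF_p$ and has Frobenius $\varphi$. We fix a maximal torus and a Borel subgroup $T\subseteq B$, both defined over $\BF_p$. Let $\Phi\supseteq\Phi^+\supseteq\Delta$ be the roots, the roots of $B$, and the simple roots. Let $W$ be the Weyl group, with length function $\ell$, longest element $w_0$, and representatives $\dot w\in G(k)$.

A subset $K\subseteq\Delta$ determines a parabolic subgroup $P_K\supseteq B$ with Levi subgroup $L_K\supseteq T$. The group $L_K$ has roots $\Phi_K$, positive roots $\Phi_K^+$, and Weyl group $W_K$ with longest element $w_{0,K}$. We put
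\[
W^K:=\{\,w\in W\mid w(K)\subseteq\Phi^+\,\},\qquad {}^KW:=(W^K)^{-1}.
\]

\section{Chow Rings of Quotient Stacks and Flag Varieties}\label{CHOW}

\subsection{Quotient Stacks}

We use the Chow groups of \cite{EG}. For representable morphisms of smooth quotient stacks there is a functorial pullback, which for flat morphisms is given by taking preimages of cycles. Proper pushforward commutes with flat base change. We need two further standard facts.

\begin{lemma}\label{Invariance}
\leavevmode
\begin{enumerate}
\item If $f\colon X\to\CX$ is a torsor under a finite group $\Gamma$, then $f^*\colon A^\bullet(\CX)\iso A^\bullet(X)^\Gamma$.
\item Let a smooth affine group $H=U\rtimes H'$ act on a smooth variety $X$. Suppose that $U$ has a filtration by normal subgroups $U_i$ of $H$ whose graded pieces are vector groups with linear $H'$-action. Then pullback is an isomorphism $A^\bullet([H\bs X])\iso A^\bullet([H'\bs X])$.
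\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use $f_*f^*=\#\Gamma$ and $f^*f_*=\sum_{\gamma\in\Gamma}\gamma^*$. In (2) each map $[U_{i+1}H'\bs X]\to[U_iH'\bs X]$ is a torsor under a vector bundle, so homotopy invariance applies (\cite[\S2.5]{Kr}).
\end{proof}

The hypothesis of (2) holds for the Levi decomposition of a parabolic subgroup (\cite[XXVI, 2.1]{SGA3}).

\subsection{Schubert Classes}

We identify $A^\bullet(\B{T})$ with $S:=\Sym(X^*(T)_\BQ)$ by sending a character to \emph{minus} the first Chern class of its line bundle. By Lemma~\ref{Invariance}~(2) and \cite[Proposition 6]{EG}, restriction to $T$ gives
\[
A^\bullet(\B{P_K})=A^\bullet(\B{L_K})=S^{W_K}.
\]
Let $S^W_+$ be the augmentation ideal of $S^W$.

\begin{remark}\label{Chern}
The ring $S^{W_K}$ is generated by Chern classes of representations of $L_K$, in an effective way. Indeed, its part of degree $n$ is spanned by the sums $\sum_{v\in W_K}(v\chi)^n$ with $\chi\in X^*(T)$. Such a sum equals $(-1)^nn!\,\mathrm{ch}_n(V)$, where $V$ is the virtual representation with character $\sum_v e^{v\chi}$. Weyl's character formula writes $V$ as a combination of Weyl modules.
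\end{remark}

For $\alpha\in\Delta$ and $f\in S$ let $\delta_\alpha(f):=(f-s_\alpha f)/\alpha$. For a reduced expression $u=s_{\alpha_1}\cdots s_{\alpha_n}$ let $\delta_u:=\delta_{\alpha_1}\cdots\delta_{\alpha_n}$. This operator depends only on $u$. The Schubert polynomials are
\[
\FS_u:=\delta_{u^{-1}w_0}\Bigl(\frac{1}{\#W}\prod_{\alpha\in\Phi^+}\alpha\Bigr).
\]
The degree of $\FS_u$ is $\ell(u)$, we have $\FS_e=1$, and $\delta_\alpha\FS_u$ is either $\FS_{us_\alpha}$ or $0$. If $u\in W^K$, then $\FS_u\in S^{W_K}$, and we write $X^K_u\subseteq G/P_K$ for the closure of the cell $B\dot uP_K/P_K$, which has dimension $\ell(u)$. Let $\rho_K\colon G/P_K\to\B{P_K}$ classify the torsor $G\to G/P_K$.

The following is classical Schubert calculus (\cite{BGG}, and \cite{De} in arbitrary characteristic).

\begin{proposition}\label{Schubert}
\leavevmode
\begin{enumerate}
\item The map $\rho_K^*\colon S^{W_K}\to A^\bullet(G/P_K)$ is onto, with kernel $S^W_+S^{W_K}$.
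\item The families $[X^K_u]$ and $\rho_K^*\FS_u$, for $u\in W^K$, are dual bases of $A^\bullet(G/P_K)$ for the intersection pairing. Moreover $[X^K_u]=\rho_K^*\FS_{w_0uw_{0,K}}$.
\item For $K\subseteq I$, pushforward along $G/P_K\to G/P_I$ sends $\rho_K^*f$ to $\rho_I^*\delta_{w_{0,I}w_{0,K}}(f)$.
\end{enumerate}
\end{proposition}

Assertions (1) and (3) are often stated for $K=\emptyset$ only; for (3) see also \cite[Proposition 1.1]{Bri}. The general case of (1) follows by taking $W_K$-invariants. That of (3) follows because $\delta_{w_{0,K}}$ maps $S$ onto $S^{W_K}$ and $\delta_{w_{0,I}}=\delta_{w_{0,I}w_{0,K}}\delta_{w_{0,K}}$.

\subsection{The Class of an Orbit Closure}\label{Orbit}

Let $K,K'\subseteq\Delta$ and $w\in W$ satisfy $w(K')=K$. Then $w\in W^{K'}$ and $L_K\dot w=\dot wL_{K'}$. Hence $P_K\dot wP_{K'}=B\dot wP_{K'}$. The closure $C\subseteq G$ of this double coset is irreducible, and
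\begin{equation}\label{DimC}
\dim C=\dim P_{K'}+\ell(w)=\dim P_K+\ell(w).
\end{equation}
Let $O\subseteq G/P_K\times G/P_{K'}$ be the variety of pairs $(gP_K,hP_{K'})$ with $g^{-1}h\in C$.

\begin{lemma}\label{Kunneth}
In $A^\bullet(G/P_K\times G/P_{K'})$ one has
\[
[O]=\sum_{\substack{u\in W^K\\ \ell(uw)=\ell(u)+\ell(w)}}\rho_K^*\FS_u\times\rho_{K'}^*\FS_{w_0uww_{0,K'}}.
\]
\end{lemma}

\begin{proof}
The product is paved by products of Schubert cells, so we can write $[O]=\sum_{u\in W^K}\rho_K^*\FS_u\times\xi_u$. The projection $O\to G/P_K$ is a Zariski locally trivial fibration with fiber $X^{K'}_w$. Let $O_u$ be its restriction to $X^K_u$, a variety of dimension $\ell(u)+\ell(w)$. By duality and flatness,
\[
\xi_u=\pr_{2,*}\bigl([O]\cdot\pr_1^*[X^K_u]\bigr)=\pr_{2,*}[O_u].
\]
For $v\in W$ let $N_v$ be the product of the root groups for $\Phi^+\cap v(-\Phi^+)$. We have an open immersion
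\[
N_u\times N_w\longrightarrow O_u,\qquad (a,b)\longmapsto(a\dot uP_K,\ a\dot ub\dot wP_{K'}).
\]

If $\ell(uw)<\ell(u)+\ell(w)$, then $B\dot uB\dot wB$ is a union of cells $B\dot vB$ with $\ell(v)<\ell(u)+\ell(w)$. So $\dim\pr_2(O_u)<\dim O_u$ and $\xi_u=0$.

If $\ell(uw)=\ell(u)+\ell(w)$, then $(a,b)\mapsto a\dot ub\dot u^{-1}$ is an isomorphism of varieties $N_u\times N_w\iso N_{uw}$. Moreover $uw\in W^{K'}$, because $uw(K')=u(K)$. So $\pr_2$ maps $O_u$ birationally onto $X^{K'}_{uw}$, and $\xi_u=[X^{K'}_{uw}]$. Now apply Proposition~\ref{Schubert}~(2).
\end{proof}

\section{The Stack of $G$-Zips and its Chow Ring}\label{ZIP}

\subsection{The Zip Datum in Standard Position}\label{Datum}

A cocharacter $\mu$ of $G_k$ defines opposite parabolic subgroups $P_\pm(\mu)$, whose common Levi subgroup is the centralizer of $\mu$. We denote Levi projections by $x\mapsto\bar x$. The stack $\GZip$ is the quotient of $G$ by the group
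\[
\{\,(x,y)\in P_-(\mu)\times\varphi(P_+(\mu))\mid\varphi(\bar x)=\bar y\,\},
\]
acting by $(x,y)\cdot g=xgy^{-1}$. The first projection of this group induces $\beta\colon\GZip\to\Hdg=\B{P_-(\mu)}$.

We rewrite this so that both parabolic subgroups contain $B$. After conjugation, $\mu$ is a dominant cocharacter of $T$. Let $I^{\rm o}$ be the set of simple roots orthogonal to $\mu$, and let $z\in G(k)$ represent $w_{0,I^{\rm o}}w_0$. Then $I:=z^{-1}(I^{\rm o})=-w_0(I^{\rm o})$ is a subset of $\Delta$, and $z^{-1}P_-(\mu)z=P_I$. Define
\[
\theta\colon G\to G,\qquad\theta(g):=\varphi(zgz^{-1}).
\]
This endomorphism preserves $T$ and permutes the root groups. The resulting automorphism of the root system is again called $\theta$. It maps $I$ onto the subset $J\subseteq\Delta$ with $\varphi(P_+(\mu))=P_J$. We put $P:=P_I$, $L:=L_I$ and $Q:=P_J$.

The maps $g\mapsto z^{-1}g$ and $(x,y)\mapsto(z^{-1}xz,y)$ now give identifications
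\[
\GZip=[E\bs G],\qquad E:=\{\,(x,y)\in P\times Q\mid\theta(\bar x)=\bar y\,\},\qquad\Hdg=\B{P}.
\]
We embed $L$ in $E$ by $l\mapsto(l,\theta(l))$. Then $E=(U_P\times U_Q)\rtimes L$, where $U_P$ and $U_Q$ are the unipotent radicals.

Since the differential of $\theta$ vanishes, the classification of Pink, Wedhorn and Ziegler applies (\cite[Theorems 1.3 and 1.5]{PWZ}). It says that $G$ is the disjoint union of the orbits $G_w:=E\cdot\dot w$ for $w\in{}^IW$, and that
\begin{equation}\label{DimOrbit}
\dim G_w=\dim P+\ell(w).
\end{equation}
The strata are $Z_w:=[E\bs G_w]$, with closures $\overline{Z}_w=[E\bs\overline{G_w}]$.

Finally let $\theta^*$ be the endomorphism of $S$ induced by $\chi\mapsto\chi\circ\theta$. We have $\chi\circ\varphi=p\,\tau(\chi)$ for an automorphism $\tau$ of the based root datum, which is trivial if $G$ is split. Hence
\begin{equation}\label{Theta}
\theta^*f=p^n\,z^{-1}\tau(f)\qquad\text{for $f\in S$ homogeneous of degree $n$.}
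\end{equation}

\subsection{The Lang Map}

Let $\CL\colon G\to G$ be the map $\CL(g):=g^{-1}\theta(g)$. By Lang's theorem, $g\mapsto g^{-1}\varphi(g)$ is a torsor under $G(\BF_p)$. Choose $a\in G(k)$ with $a^{-1}\varphi(a)=\varphi(z)$. Then $\CL(g)=(ag)^{-1}\varphi(ag)\varphi(z)^{-1}$. So $\CL$ is a torsor under the finite group $\Gamma:=a^{-1}G(\BF_p)a$, which acts by left translation.

For $l\in L$ we have $\CL(gl^{-1})=l\,\CL(g)\,\theta(l)^{-1}$. Therefore $\CL$ induces a smooth morphism
\begin{equation}\label{Defj}
j\colon G/L\longrightarrow[L\bs G]\longrightarrow[E\bs G],
\end{equation}
where $L$ acts on the middle term through $E$. The first arrow is a $\Gamma$-torsor. Let $q\colon G/L\to G/P$ be the projection. Both $\beta\circ j$ and $\rho_I\circ q$ classify the $P$-torsor induced from $G\to G/L$. Thus
\begin{equation}\label{Square}
j^*\beta^*=q^*\rho_I^*.
\end{equation}
Let $\Xd$ be the flag variety of type $I$ of the complex reductive group with the root datum of $G$.

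\begin{theorem}\label{Ring}
The maps $j^*$ and $q^*$ are isomorphisms, and
\[
\iota:=(q^*)^{-1}j^*\colon A^\bullet(\GZip)\iso A^\bullet(G/P)
\]
satisfies $\iota\beta^*=\rho_I^*$. Consequently $\beta^*$ is onto, its kernel is generated by the Chern classes of positive degree of the representations of $G$, and $A^\bullet(\GZip)\cong H^{2\bullet}(\Xd,\BQ)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Invariance}~(2), the map $q$ and the second arrow in \eqref{Defj} induce isomorphisms on Chow rings. By Lemma~\ref{Invariance}~(1), the first arrow identifies $A^\bullet([L\bs G])$ with $A^\bullet(G/L)^\Gamma$. Left translations act trivially on $A^\bullet(G/L)\cong A^\bullet(G/P)$, because $\rho_I$ is invariant under them and $\rho_I^*$ is onto. Hence $j^*$ is an isomorphism, and $\iota\beta^*=\rho_I^*$ by \eqref{Square}.

The assertions on $\beta^*$ now follow from Proposition~\ref{Schubert}~(1) and from Remark~\ref{Chern} for $K=\Delta$. Lastly, $S^{W_I}/S^W_+S^{W_I}$ is Borel's presentation of $H^{2\bullet}(\Xd,\BQ)$ (\cite[\S26]{Bo1}).
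\end{proof}

\section{Cycle Classes of the Zip Strata}\label{CLASS}

Fix $w\in{}^IW$. The largest subset of $I$ that is stable under the permutation $w\theta$ of $\Phi$ is
\[
K:=\{\,\alpha\in I\mid(w\theta)^n(\alpha)\in I\text{ for all }n\geq0\,\}.
\]
Put $K':=\theta(K)\subseteq J$. Then $w(K')=K$, so the varieties $C$ and $O$ of Subsection~\ref{Orbit} are defined.

\subsection{A Birational Model}

For $D\subseteq I$ we set
\[
E_D:=E\cap(P_D\times G)=(U_P\times U_Q)\rtimes(L\cap P_D).
\]
Since $\theta$ maps the roots $\Phi_I^+\cup\Phi_D$ of $L\cap P_D$ to $\Phi_J^+\cup\Phi_{\theta(D)}$, we have $E_D\subseteq P_D\times P_{\theta(D)}$.

\begin{lemma}\label{Stabilizer}
The scheme-theoretic stabilizer $H$ of $\dot w$ in $E$ is contained in $E_K$.
\end{lemma}

\begin{proof}
Choose $D\subseteq I$ minimal with $H\subseteq E_D$. A point $(x,y)$ of $H$, with values in any $k$-algebra, satisfies $x=\dot wy\dot w^{-1}$. So $x$ lies in
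\[
P_D\cap\dot wP_{\theta(D)}\dot w^{-1}.\tag{*}
\]
Like any intersection of two parabolic subgroups containing $T$, this group scheme is smooth and connected (\cite[XXVI, 4.1.1]{SGA3}, \cite[14.22]{Bo2}). It is therefore generated by $T$ and its root groups.

Let $-\alpha$ be a negative root of (*). Then $\alpha\in\Phi_D^+$. As $w\in{}^IW$, the element $w^{-1}$ sends all of $\Phi_D^+$ to positive roots. So $-w^{-1}\alpha$ is a negative root of $P_{\theta(D)}$, which means $w^{-1}\alpha\in\Phi^+_{\theta(D)}$. A sum of positive roots lies in $\Phi_{\theta(D)}$ only if every summand does. Hence each simple root occurring in $\alpha$ belongs to
\[
D_1:=\{\,\gamma\in D\mid w^{-1}\gamma\in\Phi^+_{\theta(D)}\,\}.
\]
This shows that (*) is contained in $P_{D_1}$, and so $H\subseteq E_{D_1}$.

By minimality $D_1=D$, whence $w^{-1}\Phi_D^+\subseteq\Phi^+_{\theta(D)}$. The two sets have the same cardinality, so they are equal. Comparing indecomposable elements gives $w^{-1}(D)=\theta(D)$. Thus $D\subseteq K$.
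\end{proof}

Put $R:=L\cap P_K$. Then
\begin{equation}\label{Fibers}
E/E_K=L/R=P/P_K.
\end{equation}
In particular the projection $\pi\colon[E_K\bs G]\to[E\bs G]$ is representable and proper. The variety $C$ is stable under $E_K\subseteq P_K\times P_{K'}$, so it has a class $[C]\in A^\bullet([E_K\bs G])$.

\begin{proposition}\label{Birational}
One has $\pi_*[C]=[\overline{Z}_w]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Stabilizer} the orbit $E_K\cdot\dot w\subseteq C$ is $E_K/H$, while $G_w=E/H$. By \eqref{Fibers}, \eqref{DimOrbit} and \eqref{DimC},
\[
\dim(E_K\cdot\dot w)=\dim G_w-\dim P/P_K=\dim P_K+\ell(w)=\dim C.
\]
So this orbit is open and dense in $C$. The corresponding dense open substack of $[E_K\bs C]$ is $\B{H}$, and $\pi$ maps it isomorphically onto $Z_w=\B{H}$.
\end{proof}

\subsection{The Formula}

The map $\theta^*$ sends $S^{W_{K'}}$ into $S^{W_K}$. We may therefore define
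\begin{equation}\label{DefF}
F_w:=\sum_{\substack{u\in W^K\\ \ell(uw)=\ell(u)+\ell(w)}}\FS_u\cdot\theta^*\FS_{w_0uww_{0,K'}}\ \in\ S^{W_K}.
\end{equation}

\begin{theorem}\label{Formula}
In $A^\bullet(\GZip)$ one has $[\overline{Z}_w]=\beta^*\delta_{w_{0,I}w_{0,K}}(F_w)$.
\end{theorem}

\begin{proof}
Consider the diagram
\[
\xymatrix{
[E_K\bs G]\ar[d]_{\pi} & G/R\ar[l]_-{j_K}\ar[r]^-{q_K}\ar[d]^{\pi'} & G/P_K\ar[d]^{\pi''}\\
{[E\bs G]} & G/L\ar[l]_-{j}\ar[r]^-{q} & G/P,
}
\]
where $j_K$ is induced by $\CL$, and $q_K$, $\pi'$, $\pi''$ are the projections. Both squares are cartesian by \eqref{Fibers}. The horizontal maps are smooth and the vertical maps are proper.

As $\theta(R)\subseteq P_{K'}$, there is also a morphism $q'\colon G/R\to G/P_{K'}$ with $q'(gR)=\theta(g)P_{K'}$. The composite $\rho_{K'}\circ q'$ is the classifying map $G/R\to\B{R}$ followed by the map induced by $\theta\colon R\to P_{K'}$. The same holds for $\rho_K\circ q_K$ and the inclusion $R\subseteq P_K$. Since $A^\bullet(\B{R})=A^\bullet(\B{L_K})=S^{W_K}$ by restriction to $T$, we get
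\begin{equation}\label{Twist}
q'^*\rho_{K'}^*f=q_K^*\rho_K^*\theta^*f\qquad\text{for }f\in S^{W_{K'}}.
\end{equation}

The Lang map induces a morphism $G/R\to[P_K\bs G/P_{K'}]$, which factors in two ways. It is $j_K$ followed by the smooth projection from $[E_K\bs G]$. It is also $(q_K,q')$ followed by the smooth morphism from $G/P_K\times G/P_{K'}$ given by $(g,h)\mapsto g^{-1}h$. We pull back the class of $[P_K\bs C/P_{K'}]$ in both ways, and then use Lemma~\ref{Kunneth} and \eqref{Twist}. This gives
\[
j_K^*[C]=(q_K,q')^*[O]=q_K^*\rho_K^*F_w.
\]
Proposition~\ref{Birational} and base change in the two squares now yield
\[
j^*[\overline{Z}_w]=\pi'_*j_K^*[C]=\pi'_*q_K^*\rho_K^*F_w=q^*\pi''_*\rho_K^*F_w.
\]
In other words,
\begin{equation}\label{OnFlag}
\iota[\overline{Z}_w]=\pi''_*\rho_K^*F_w.
\end{equation}
By Proposition~\ref{Schubert}~(3) and Theorem~\ref{Ring}, the right side is $\iota\beta^*\delta_{w_{0,I}w_{0,K}}(F_w)$.
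\end{proof}

By \eqref{Theta}, evaluating this formula is a finite calculation with the based root datum, $\tau$, $I$ and $p$. Remark~\ref{Chern} turns the result into a polynomial in Chern classes of vector bundles on $\Hdg$.

\subsection{Reduction Modulo $p$}

For $D\subseteq\Delta$ let $\Lambda_D\subseteq A^\bullet(G/P_D)$ be the subring of classes of cycles with integer coefficients. The Schubert classes are a $\BZ$-basis of it. So if we view $A^\bullet(G/P_D)$ as a subring of $A^\bullet(G/B)$, then $\Lambda_D=\Lambda_\emptyset\cap A^\bullet(G/P_D)$.

\begin{corollary}\label{Basis}
For all $w\in{}^IW$ one has $\iota[\overline{Z}_w]\in[X^I_{w^{-1}}]+p\Lambda_I$. The classes $[\overline{Z}_w]$ form a $\BQ$-basis of $A^\bullet(\GZip)$.
\end{corollary}

\begin{proof}
The lattice $\Lambda_\emptyset\subseteq S/S^W_+S$ is stable under $\tau$, which permutes the $\FS_v$. It is also stable under the simple reflections $s_\alpha=1-\alpha\delta_\alpha$. By \eqref{Theta} we get $\rho_K^*\theta^*\FS_v\in p^{\ell(v)}\Lambda_K$ for all $v\in W^{K'}$.

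So modulo $p\Lambda_K$ only a term of \eqref{DefF} with $w_0uww_{0,K'}=e$ can contribute to $\rho_K^*F_w$. This condition says $u=w_0w^{-1}w_{0,K}$. Since $w^{-1}\in W^I\subseteq W^K$, this element lies in $W^K$ and has length $\ell(w_0)-\ell(w_{0,K})-\ell(w)=\ell(uw)-\ell(w)$. So it does occur in the sum, and its contribution is $\rho_K^*\FS_u=[X^K_{w^{-1}}]$. Again because $w^{-1}\in W^I$, the map $\pi''$ sends $X^K_{w^{-1}}$ birationally onto $X^I_{w^{-1}}$. The first claim now follows from \eqref{OnFlag}.

The matrix that expresses the $\iota[\overline{Z}_w]$ in the basis $[X^I_{w^{-1}}]$ is thus integral and congruent to the identity modulo $p$. Its determinant is not zero.
\end{proof}

\section{The Tautological Ring of a Shimura Variety}\label{TAUT}

We return to a Shimura variety of Hodge type with neat level, hyperspecial at $p>2$. Let $(G,\mu)$, $\Sh$ and $\Sh^{\tor}$ be as in the introduction. Both varieties are smooth of pure dimension $d=\dim G/P$. The rings $\CT$ and $\CT^{\tor}$ are the images of $A^\bullet(\Hdg)$ under pullback along the morphisms $\sigma$ and $\sigma^{\tor}$ that define automorphic bundles. We take two geometric facts from the literature, both of which are also inputs of \cite{WZ}.

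\begin{enumerate}
\item[(a)] There is a smooth morphism $\zeta\colon\Sh\to\GZip$ with $\sigma=\beta\circ\zeta$ (\cite[Theorem 3.1.2]{Zh}). It extends to a morphism $\zeta^{\tor}\colon\Sh^{\tor}\to\GZip$ with $\sigma^{\tor}=\beta\circ\zeta^{\tor}$ (\cite[6.2.1]{GK}).
\item[(b)] The Hodge line bundle $\omega$ on $\Sh^{\tor}$ is automorphic. It is the pullback of an ample line bundle along the proper birational morphism to the minimal compactification (\cite[5.2.11]{MP}).
\end{enumerate}

\begin{theorem}\label{Taut}
\leavevmode
\begin{enumerate}
\item The rings $\CT$ and $\CT^{\tor}$ are the images of $\zeta^*$ and $\zeta^{\tor,*}$. They are spanned by the pullbacks of the classes $[\overline{Z}_w]$, $w\in{}^IW$.
\item The map $\zeta^{\tor,*}$ is injective. Hence $\CT^{\tor}\cong A^\bullet(\GZip)\cong H^{2\bullet}(\Xd,\BQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from (a), the surjectivity of $\beta^*$, and Corollary~\ref{Basis}.

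By (b), the class $c_1(\omega)^d\in\CT^{\tor}$ has positive degree. So $\zeta^{\tor,*}$ is injective on the one-dimensional space $A^d(\GZip)\cong A^d(G/P)$. Let $x\in A^i(\GZip)$ be non-zero. By duality on $G/P$ there is $y\in A^{d-i}(\GZip)$ with $xy\neq0$. Then $\zeta^{\tor,*}(x)\,\zeta^{\tor,*}(y)\neq0$, so $\zeta^{\tor,*}(x)\neq0$.
\end{proof}

As $\zeta$ is smooth, $\zeta^*[\overline{Z}_w]$ is the class of the closure of the Ekedahl-Oort stratum $\zeta^{-1}(Z_w)$. By Theorem~\ref{Formula} this class equals $\sigma^*\delta_{w_{0,I}w_{0,K}}(F_w)$. The same holds on $\Sh^{\tor}$ given the smoothness of $\zeta^{\tor}$, for which see \cite{An}.

We also recover the vanishing and proportionality theorems in characteristic $p$ of \cite[\S\S7.1, 7.5]{WZ}.

\begin{corollary}
There is an isomorphism $A^\bullet(G/P)\iso\CT^{\tor}$ that sends $c_i(\rho_I^*V)$ to $c_i(\sigma^{\tor,*}V)$ for every vector bundle $V$ on $\Hdg$. If $V$ comes from a representation of $G$, then $c_i(\sigma^{\tor,*}V)=0$ for all $i>0$.
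\end{corollary}

\begin{proof}
Take $\zeta^{\tor,*}\circ\iota^{-1}$. If $V$ comes from $G$, then $\rho_I^*V$ is trivial.
\end{proof}

\section{Example: The Siegel Threefold}\label{EXAMPLE}

Let $G=\GSp_4$ and let $P$ be the Siegel parabolic. The operators $\delta_u$ and $\theta^*$ preserve the ideal $S^W_+S$, so we may compute in
\[
S/S^W_+S=\BQ[x_1,x_2]/(x_1^2+x_2^2,\ x_1^2x_2^2).
\]
The simple roots are $\alpha_1=x_1-x_2$ and $\alpha_2=2x_2$, with reflections $s_1$ and $s_2$. We have $I=\{\alpha_1\}$, $\theta^*x_1=-px_2$ and $\theta^*x_2=-px_1$. The Schubert polynomials of degrees $1$, $2$ and $3$ are
\begin{align*}
\FS_{s_1}&=x_1, & \FS_{s_2s_1}&=x_1^2, & \FS_{s_1s_2s_1}&=x_1^3,\\
\FS_{s_2}&=x_1+x_2, & \FS_{s_1s_2}&=x_1x_2, & \FS_{s_2s_1s_2}&=x_1x_2(x_1+x_2).
\end{align*}
The set ${}^IW$ consists of $e$, $s_2$, $s_2s_1$ and $s_2s_1s_2$. For the first and the last element $K=I$, and for the other two $K=\emptyset$. From \eqref{DefF} we get $F_{s_2s_1s_2}=1$ and
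\begin{align*}
F_{s_2s_1}&=x_1^2-px_1(x_1+x_2)+p^2x_1x_2,\\
F_{s_2}&=x_1^3-px_1^2x_2+p^2x_1x_2^2-p^3x_2^3,\\
F_e&=(1-p+p^2-p^3)\,x_1x_2(x_1+x_2).
\end{align*}
It remains to apply $\delta_{s_1}$ to $F_{s_2s_1}$ and $F_{s_2}$. The Chern classes of the Hodge bundle are $\lambda_1=-(x_1+x_2)$ and $\lambda_2=x_1x_2$, and we find
\[
[\overline{Z}_{s_2s_1}]=(p-1)\lambda_1,\qquad
[\overline{Z}_{s_2}]=(p-1)(p^2-1)\lambda_2,\qquad
[\overline{Z}_e]=(p-1)(p^2+1)\lambda_1\lambda_2.
\]
These are the classes given in \cite{vdG} for the non-ordinary locus, the locus of $p$-rank zero, and the superspecial locus.

\begin{remark}
To compare with \cite[\S8.1]{WZ} one has to change the sign of the $x_i$ and correct one normalization. In the version we cite, the pushforward of a flag stratum is multiplied by its degree $\gamma(w)$ over $Z_w$, whereas it should be divided by it. This is why the open stratum has class $(p+1)^2$ there rather than $1$. After division by $\gamma(w)^2$ the four classes listed there agree with ours.
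\end{remark}

\end{document}
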